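# Partitions for the cd-index without sweeping, and a counterexample to the Murai–Nevo conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee partitioned the chains of a convex polytope into blocks, each contributing one word to the cd-index. We prove that such a partition exists for every Gorenstein\* poset, with no shellability or partitionability hypothesis. We then study the numbers of blocks, which Murai and Nevo conjectured to be the flag numbers of a colored simplicial complex. For polytopes we prove this exactly in dimension at most 7, and up to a factor depending only on the dimension in general. For spheres we disprove it, in the smallest possible dimension.

## 1. Introduction

### Definitions

Throughout, $P$ is a *Gorenstein\** poset of rank $n+1$. That is, $P$ is finite and graded with $\hat0$ and $\hat1$, and the order complex of every open interval has the real homology of a sphere of its dimension. Examples are the face posets of $n$-polytopes and of regular CW $(n-1)$-spheres.

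A *chain* is a possibly empty chain in $P\setminus\{\hat0,\hat1\}$. For a polytope, chains correspond to the nonempty faces of its complete truncation. The weight of a chain is $w_1\cdots w_n$, where $w_i=\mathbf b$ if the chain has an element of rank $i$, and $w_i=\mathbf a-\mathbf b$ otherwise. The sum of all weights is a polynomial $\Phi_P$ in the noncommuting variables $\mathbf c=\mathbf a+\mathbf b$ and $\mathbf d=\mathbf{ab}+\mathbf{ba}$, the *cd-index*.

Call $S\subseteq[n-1]$ *sparse* if it has no two consecutive elements. For sparse $S$, let $\alpha_S=\alpha_S(P)$ be the coefficient of the word whose letters $\mathbf d$ occupy the positions $(s,s+1)$, $s\in S$. For all other sets put $\alpha_S=0$.

Lee's blocks are built by two moves. We write $\tau x$ for $\{\tau\}\cup x$.

* A *triple at rank $p$* over a chain $x$ is $\{x,\ \tau x,\ \tau'x\}$, where $\tau\ne\tau'$ have rank $p$ and lie below all of $x$.
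* A *quadruple at rank $p$* over $x$ is $\{\tau x,\ \tau ex,\ ex,\ \tau'ex\}$, where $e$ has rank $p+1$, lies below all of $x$, and covers $\tau\neq\tau'$.

The only *block* of type $1$ is $\{\emptyset\}$. Let $B$ be a block whose type $w$ has degree $m$.

* The union of one triple at rank $n-m$ over each $x\in B$ is a block of type $\mathbf cw$.
* The union of one quadruple at rank $n-m-1$ over each $x\in B$ is a block of type $\mathbf dw$.

We have $(\mathbf a-\mathbf b)+2\mathbf b=\mathbf c$ and $\mathbf b(\mathbf a-\mathbf b)+(\mathbf a-\mathbf b)\mathbf b+2\mathbf b^2=\mathbf d$. So a block whose type $w$ has degree $n$ has total weight $w$.

A *colored complex* is a simplicial complex whose vertices are colored so that no face repeats a color. Its flag number $f_S$ counts the faces with color set $S$.

### Previous results

**Partitions.** Stanley [S] proved $\alpha_S\ge0$ for S-shellable spheres. Lee [L] used a sweeping hyperplane to partition the chains of a polytope into blocks. Caster, Guyer and Samper [CGS] obtained a partition of the chains counting the cd-index for S-partitionable Eulerian posets. For the same class, Guyer and Waugh [GW] interpreted the coefficients as numbers of paths in a tree. For general Gorenstein\* posets, Karu [K1] realized the $\alpha_S$ as dimensions of vector spaces. This gives nonnegativity, but does not give the incidences required of blocks.

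**Numbers of blocks.** Murai and Nevo [MN1, Conjecture 4.3] proposed the following.

> **Conjecture.** For every regular CW sphere, and more generally every Gorenstein\* poset, there is an $(n-1)$-colored complex with $f_S=\alpha_S$ for all $S$.

They proved it for $n\le5$, and Karu [K2] proved it for Gorenstein\* simplicial complexes. Three weaker statements are also known:

* For polytopes, the sums $\sum_{|S|=i}\alpha_S$ form the $f$-vector of an $\lfloor n/2\rfloor$-colored complex [MN1].
* For Gorenstein\* posets, $\alpha_S\le\prod_{s\in S}\alpha_s$ (Murai and Yanagawa [MY]).
* For shellable spheres, including polytopes, $\alpha_{S\sqcup T}\le\alpha_S\alpha_T$ [K2].

### New results

**Theorem A.** *The chains of every Gorenstein\* poset $P$ of rank $n+1$ can be partitioned into blocks whose types have degree $n$. The coefficient of $w$ in $\Phi_P$ is the number of blocks of type $w$.*

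This extends Lee's partition theorem to all regular CW spheres, shellable or not. In Lee's geometric construction the element $\tau$ can moreover be taken to be the same for all $x\in B$. We do not claim this in general.

**Theorem B.** *Let $P$ be the face lattice of an $n$-polytope, or more generally a sweepable poset (§4).*

1. *If $\alpha_S>0$, there are real numbers $\xi_s\ge1$, $s\in S$, with*
$$\prod_{s\in S}\xi_s=\alpha_S\qquad\text{and}\qquad\prod_{s\in T}\xi_s\le\alpha_T\quad\text{for all }T\subseteq S.$$
*Hence $\alpha_S^{\,k}\le\alpha_{T_1}\cdots\alpha_{T_l}$ whenever $T_1,\dots,T_l\subseteq S$ cover each element of $S$ at least $k$ times.*
2. *There is a colored complex with $\alpha_S\le f_S\le2^{n-1}\alpha_S$ for all $S$.*
3. *If $A\subseteq[n-1]$ has no sparse subset of size four, there is a colored complex with $f_S=\alpha_S$ for all $S\subseteq A$. In particular, the Murai–Nevo conjecture holds for all polytopes of dimension at most $7$.*

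Karu's inequality is the case $k=1$ of part 1, and the other cases do not follow from it. For example, Karu notes that the values $\alpha_1=\alpha_3=\alpha_5=\alpha_{135}=2$, $\alpha_{13}=\alpha_{15}=\alpha_{35}=1$ satisfy his inequalities. They violate $\alpha_{135}^2\le\alpha_{13}\alpha_{15}\alpha_{35}$.

**Theorem C.** *For every $n\ge6$ there is a PL regular CW $(n-1)$-sphere with*
$$\alpha_1=\alpha_5=2,\qquad\alpha_{13}=\alpha_{35}=3,\qquad\alpha_{135}=6.$$
*No colored complex has these flag numbers. Thus the Murai–Nevo conjecture is false for every $n\geq 6$.*

The proof of Theorem C, in §5, is independent of §§2–4.

## 2. Systems of subspaces

This section is a Euclidean version of the sheaf operations of Karu [K1]. We give the proofs because we need their explicit form.

We use one standard fact (see [K1, EK]). There are signs $\varepsilon(\tau,\sigma)$ on the cover relations of $P$ such that, for all $\rho<\sigma$, the cellular cochain complex with basis $[\rho,\sigma]$ and coefficients $\varepsilon$ is exact. The signs are chosen by induction on rank, taking $\varepsilon(\cdot,\sigma)$ to be a fundamental cycle of $(\hat0,\sigma)$. In particular, a choice made on an order ideal extends.

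A *diagram* $U$ is a family of subspaces $U_\sigma$, $\sigma\in P$, of a finite-dimensional Euclidean space, with $U_\tau\subseteq U_\sigma$ for $\tau\le\sigma$. Put
$$C^p(\sigma,U)=\bigoplus_{\tau\le\sigma,\ \operatorname{rk}\tau=p}U_\tau,\qquad(\delta z)_e=\sum_{\tau\lessdot e}\varepsilon(\tau,e)z_\tau .$$
The direct sum is orthogonal, and we regard it as a subspace of $C^p(\hat1,U)$. Write $Z^p$ and $H^p$ for cocycles and cohomology. When $U$ is fixed we omit it, and write $u_\sigma=\dim U_\sigma$ and $z_p(\sigma)=\dim Z^p(\sigma)$.

Call $U$ an *$r$-system* if it vanishes in ranks below $r$ and, for every $\sigma$,
$$H^p(\sigma)=0\quad(p\ne r),\qquad z_r(\sigma)=u_\sigma .$$
The diagram $U^\emptyset$, equal to $\mathbb R$ at every $\sigma\ne\hat0$ and to $0$ at $\hat0$, is a $1$-system.

Let $U$ be an $r$-system and $r\le p\le n-1$. Let $Y_\sigma$ be the orthogonal complement of $Z^p(\sigma)$ in $C^p(\sigma)$. For a real function $\theta$ on the elements of rank $p$, define
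$$\varphi_\theta:Y_\sigma\to U_\sigma,\qquad\varphi_\theta(z)=\sum_\tau\theta(\tau)z_\tau .$$
Call $\theta$ *good* if $\varphi_\theta:Y_e\to U_e$ is bijective for all $e$ of rank $p+1$.

**Lemma 1.** *A generic $\theta$ is good. For good $\theta$, the spaces $(D_pU)_\sigma=Y_\sigma\cap\ker\varphi_\theta$ form a $(p+2)$-system. If $\operatorname{rk}\sigma>p$, then $\varphi_\theta(Y_\sigma)=U_\sigma$ and*
$$\dim(D_pU)_\sigma=\dim Y_\sigma-u_\sigma=z_{p+1}(\sigma)-u_\sigma.\tag{1}$$

*Proof.* The adjoint $\partial$ of $\delta$ sends $u\in U_e$ to $(\varepsilon(\tau,e)\operatorname{pr}_\tau u)_{\tau\lessdot e}$, where $\operatorname{pr}_\tau$ is orthogonal projection onto $U_\tau$. This formula does not depend on $\sigma$. So $Y_\sigma=\partial C^{p+1}(\sigma)$ is a diagram, vanishing in ranks $\le p$. With $F_q$ denoting the diagram $\sigma\mapsto C^q(\sigma,U)$, the maps $\partial$ give an exact sequence of diagrams
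$$0\to F_{n+1}\to\cdots\to F_{p+1}\to Y\to0 .$$

The diagram $F_q$ is a direct sum, over the elements $\rho$ of rank $q$, of the diagrams equal to $U_\rho$ on $[\rho,\hat1]$ and zero elsewhere. Hence $C^\bullet(\sigma,F_q)$ is exact unless $q=\operatorname{rk}\sigma$, in which case it is $U_\sigma$ placed in degree $q$. Dimension shifting gives, for $\operatorname{rk}\sigma>p$,
$$H^{p+1}(\sigma,Y)\cong U_\sigma,\qquad H^q(\sigma,Y)=0\quad(q\ne p+1).$$

Let $e$ have rank $p+1$. Then $\partial:U_e\to Y_e$ is bijective. If $\theta(\tau)=\varepsilon(\tau,e)$ for $\tau\lessdot e$, then $\langle\varphi_\theta\partial u,u\rangle=\|\partial u\|^2$, so $\varphi_\theta$ is bijective at $e$. Bijectivity is a Zariski open condition, so a generic $\theta$ is good.

For $\operatorname{rk}\sigma>r$, the vanishing of the top cohomology says that $U_\sigma=\sum_{\tau\lessdot\sigma}U_\tau$. Thus for $\operatorname{rk}\sigma>p$, the space $U_\sigma$ is spanned by the $U_e$ with $e\le\sigma$ of rank $p+1$. Hence $\varphi_\theta(Y_\sigma)=U_\sigma$. Since $\delta:Y_\sigma\to Z^{p+1}(\sigma)$ is bijective, (1) follows.

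Let $U^+$ be $U$ with the spaces in ranks $\le p$ replaced by zero. Its only cohomology is $Z^{p+1}(\sigma,U)$, in degree $p+1$. The sequence $0\to D_pU\to Y\to U^+\to0$ is exact, and $D_pU$ vanishes in ranks $\le p+1$. For $\operatorname{rk}\sigma>p$, the long exact sequence shows that $D_pU$ has cohomology only in degree $p+2$, of dimension $z_{p+1}(\sigma)-u_\sigma$. By (1), $D_pU$ is a $(p+2)$-system. ∎

For sparse $S=\{s_1<\dots<s_k\}$, put $U^S=D_{s_k}\cdots D_{s_1}U^\emptyset$, fixing a good $\theta$ at each step.

## 3. Proof of Theorem A

We replace the sweep by nonvanishing minors of $\delta$. The idea of extracting a decomposition from linear algebra is in the spirit of Duval and Zhang [DZ].

**Lemma 2.** *Suppose $2u$ objects are colored, each color is used at most $u$ times, and at most $u$ objects are marked. Then the objects can be split into pairs, each having two different colors and at most one marked object.*

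*Proof.* Mark further objects until exactly $u$ are marked. Join a marked object to an unmarked one if their colors differ. A set of marked objects with at least two colors is joined to all unmarked objects. A monochromatic set of $s$ marked objects is joined to at least $u-(u-s)=s$ of them. Apply Hall's theorem. ∎

Let $\mu(x)$ be the least element of a chain $x$, with $\mu(\emptyset)=\hat1$. For a system $U$, let $\mathcal X(U)$ be the multiset in which each chain $x$ has multiplicity $\dim U_{\mu(x)}$.

**Lemma 3.** *Let $U$ be an $r$-system with $r\le n$. There are multisets of chains $\mathcal X_r=\mathcal X(U),\mathcal X_{r+1},\dots,\mathcal X_{n+1}$ with the following properties.*

* *$\mathcal X_{n+1}$ consists of $u_{\hat1}$ copies of the empty chain.*
* *For $r\le p\le n$, $\mathcal X_p$ is the disjoint union of one triple at rank $p$ over each member of $\mathcal X_{p+1}$ and, if $p<n$, one quadruple at rank $p$ over each member of $\mathcal X(D_pU)$.*

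*Proof.* Fix a basis of each $U_\tau$, and call its members the *labels at $\tau$*. Let $L_p(\sigma)$ be the resulting basis of $C^p(\sigma)$. For $\operatorname{rk}\sigma>p\ge r$, call $M\subseteq L_p(\sigma)$ *admissible* if
$$\delta M\text{ spans }Z^{p+1}(\sigma)\qquad\text{and}\qquad|M|=u_\sigma+z_{p+1}(\sigma).$$
We have $|L_p(\sigma)|=z_p(\sigma)+z_{p+1}(\sigma)$. Also $z_p(\sigma)\ge u_\sigma$, by definition if $p=r$ and by (1) if $p>r$. Therefore every set of labels with linearly independent images under $\delta$ extends to an admissible set. For $p=r$, the only admissible set is $L_r(\sigma)$.

*Choice of labels.* By descending induction on $p$, we choose an admissible $M_p(x)\subseteq L_p(\mu(x))$ for every chain $x$ whose ranks all exceed $p$. Choose $M_n(\emptyset)$ arbitrarily.

Let $p<n$, let $x$ have all ranks greater than $p+1$, and put $\sigma=\mu(x)$. Let $J=L_{p+1}(\sigma)\setminus M_{p+1}(x)$. Then
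$$|J|=z_{p+1}(\sigma)-u_\sigma=\dim(D_pU)_\sigma .$$
By admissibility, each label in $J$ differs from a cocycle by a combination of labels in $M_{p+1}(x)$. So the coordinate projection of $Z^{p+1}(\sigma)=\delta C^p(\sigma)$ to $\mathbb R^J$ is onto. Hence the matrix of $\delta$ has a nonzero minor with rows $J$ and some set of columns $I\subseteq L_p(\sigma)$.

For each $e<\sigma$ of rank $p+1$, let $J_e$ be the set of labels of $J$ at $e$. Laplace expansion along these groups of rows gives a partition $I=\bigsqcup_eI_e$ such that every minor $(J_e,I_e)$ is nonzero. Consequently $I_e\subseteq L_p(e)$, and $\delta I_e$ is independent in $C^{p+1}(e)$.

Extend $I$ to an admissible set $M_p(x)$, and extend each $I_e$, even if empty, to an admissible set $M_p(ex)$. Every chain with all ranks greater than $p$ is uniquely of the form $x$ or $ex$, so this completes the step.

*The multisets.* For each chain $x$ with all ranks greater than $p$, put into $\mathcal X_p$:

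* $u_{\mu(x)}$ copies of $x$;
* one copy of $\tau x$ for each label of $M_p(x)$ at $\tau$.

Since $M_r(x)=L_r(\mu(x))$, we have $\mathcal X_r=\mathcal X(U)$.

*The decomposition.* Color each label by the element at which it sits. Let $p<n$, and take $x,\sigma,I,J$ as above. We decompose the members of $\mathcal X_p$ whose part above rank $p+1$ is $x$.

The set $M_p(ex)$ has $2u_e$ labels, with at most $u_\tau\le u_e$ of color $\tau$. Mark those in $I_e$, noting that $|I_e|=|J_e|\le u_e$. Lemma 2, together with the $u_e$ copies of $ex$, gives $u_e$ triples $\{ex,\tau ex,\tau'ex\}$. If a triple has a marked label, say at $\tau$, add to it the copy of $\tau x$ given by the same label in $I\subseteq M_p(x)$.

Altogether this produces $|I|=\dim(D_pU)_\sigma$ quadruples over $x$. It leaves $u_e-|J_e|$ triples over $ex$, which is the multiplicity of $ex$ in $\mathcal X_{p+1}$.

There remain $u_\sigma$ copies of $x$ and the $2u_\sigma$ labels of $M_p(x)\setminus I$. By Lemma 2 they form $u_\sigma$ triples over $x$, as required. For $p=n$ only this last step is needed, with $x=I=\emptyset$. ∎

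*Proof of Theorem A.* We claim that for every $r$-system $U$, the multiset $\mathcal X(U)$ is a disjoint union of blocks whose types have degree $n-r+1$. We also claim that the number of blocks built with quadruples exactly at the ranks $s_1<\dots<s_k$ is $\dim(D_{s_k}\cdots D_{s_1}U)_{\hat1}$.

Use descending induction on $r$. The case $r=n+1$ is clear. For $r\le n$, each $\mathcal X(D_pU)$ is a disjoint union of blocks by Lemma 1 and induction. Lemma 3 then partitions $\mathcal X_n,\mathcal X_{n-1},\dots,\mathcal X_r$ in turn. A block of type $w$ in $\mathcal X_{p+1}$ gives one of type $\mathbf cw$ in $\mathcal X_p$, and a block of type $w$ in $\mathcal X(D_pU)$ gives one of type $\mathbf dw$. Both claims follow.

Finally, $\mathcal X(U^\emptyset)$ contains every chain exactly once. ∎

The proof also shows that, for any choice of good functions,
$$\alpha_S(P)=\dim U^S_{\hat1}.\tag{2}$$

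## 4. Proof of Theorem B

### Subspheres and sweepable posets

A *subsphere* of $P$ is an order ideal $\Pi\subseteq P\setminus\{\hat1\}$ that becomes Gorenstein\* when a maximum is adjoined. The rank, cd-index and numbers $\alpha_S$ of $\Pi$ are those of this Gorenstein\* poset. We identify $P$ with the subsphere $P\setminus\{\hat1\}$.

Define recursively $P$ to be *sweepable* if there are multisets $\mathcal S_k$ of sweepable subspheres of rank $k$ such that
$$\Phi_P=\mathbf c^n+\sum_{k=1}^{n-1}\ \sum_{\Pi\in\mathcal S_k}\Phi_\Pi\,\mathbf d\,\mathbf c^{\,n-k-1}.$$
Equivalently,
$$\alpha_{T\cup\{k\}}(P)=\sum_{\Pi\in\mathcal S_k}\alpha_T(\Pi)\qquad(T\subseteq[k-1]).\tag{3}$$

Polytopes are sweepable. Indeed, Lee's formula [L, Theorem 2] for a polytope $Q$ of positive dimension is
$$\Phi(Q)=\sum_v\Phi_v(Q),\qquad\Phi_v(Q)=\mathbf d\,\Phi(R_v)+\sum_w\mathbf c\,\Phi_w(Q_v).$$
Here $Q_v$ is the vertex figure at $v$, and $R_v$ is its section by the sweeping hyperplane through $v$, with $\Phi(\emptyset)=0$. The index $w$ runs over the vertices of $Q_v$ above that hyperplane.

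Iterating expresses $\Phi(Q)-\mathbf c^n$ as a sum of terms $\mathbf c^{i-1}\mathbf d\,\Phi(R)$. Each $R$ is a section of an $i$-fold vertex figure by a hyperplane missing its vertices. The nonempty faces of $R$ therefore form an upper set of the face lattice of $Q$. Dualizing reverses words and turns these upper sets into polytopal subspheres, which proves the claim. Spheres that are shellable in Karu's sense are also sweepable [K2, §2].

The next two lemmas hold for every Gorenstein\* poset $P$. For shellable spheres, the first appears in [K2, §2].

**Lemma 4.** *If $\Pi$ is a subsphere of $P$, then $\alpha_S(\Pi)\le\alpha_S(P)$.*

*Proof.* Let $\Pi$ have rank $m+1$. We may assume that $S\subseteq[m-1]$ is sparse. Carry out §2 for $\Pi$ using the same signs and functions $\theta$ as for $P$. The functions remain good, and the spaces attached to elements of $\Pi$ are unchanged, because they depend only on lower intervals.

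Use the subscript $\Pi$ for the spaces at the adjoined maximum. At each step $Y_\Pi$ is spanned by the spaces $\partial U_e$ with $e\in\Pi$ of rank $p+1$, so $Y_\Pi\subseteq Y_P$. Hence $U^S_\Pi\subseteq U^S_P$, and (2) applies. ∎

**Lemma 5.** *Let $1\le i$ and $i+2\le j\le n-1$. One can assign to every subsphere $\Pi$ a set*
$$E_{ij}(\Pi)\subseteq[\alpha_i(\Pi)]\times[\alpha_j(\Pi)]$$
*of size $\alpha_{ij}(\Pi)$, in such a way that $E_{ij}(\Pi)\subseteq E_{ij}(P)$.*

*Proof.* If $\Pi$ has rank at most $j+1$, take the empty set. For the other $\Pi$, use the spaces $Y_\Pi$ formed from $U=U^{\{i\}}$ with $p=j$. Choose generic functions $\theta_0,\theta_1,\dots$ on the elements of $P$ of rank $j$, the same for all of the finitely many $\Pi$. Put
$$\lambda_q(\Pi)=\dim\varphi_{\theta_q}\bigl(Y_\Pi\cap\ker\varphi_{\theta_0}\cap\dots\cap\ker\varphi_{\theta_{q-1}}\bigr).$$
Since $Y_\Pi\subseteq Y_P$, we have $\lambda_q(\Pi)\le\lambda_q(P)$. Also $\lambda_q(\Pi)\le\dim U_\Pi=\alpha_i(\Pi)$, with equality for $q=0$ by Lemma 1.

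Consider the span $V$ of the functions $\varepsilon(\cdot,e)$, extended by zero, for $e\in\Pi$ of rank $j+1$. This is the space $Y_\Pi$ for the system $U^\emptyset$. So $\dim V=\alpha_j(\Pi)+1$ by (1) and (2).

Return to the system $U$, and suppose $z\in Y_\Pi$ is killed by $\varphi_\theta$ for all $\theta$ in a basis of $V$. Then $(\delta z)_e=\varphi_{\varepsilon(\cdot,e)}(z)=0$ for all $e\in\Pi$ of rank $j+1$. As $Y_\Pi$ is orthogonal to the cocycles of $\Pi$, we get $z=0$.

Thus some $\alpha_j(\Pi)+1$ maps $\varphi_\theta$ have no common kernel on $Y_\Pi$, and the same then holds for generic ones. It follows that $\lambda_q(\Pi)=0$ for $q>\alpha_j(\Pi)$, and that
$$\sum_{q\ge1}\lambda_q(\Pi)=\dim Y_\Pi-\alpha_i(\Pi)=\alpha_{ij}(\Pi).$$
Take $E_{ij}(\Pi)=\{(s,q):q\ge1,\ 1\le s\le\lambda_q(\Pi)\}$. ∎

### Part 1

The statement is modeled on the box theorem of Bollobás and Thomason [BT], and the induction refines the one in [K2]. We induct on $|S|$, the case $S=\emptyset$ being trivial.

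Let $k=\max S$ and $S'=S\setminus\{k\}$. By (3), the numbers $p_\Pi=\alpha_{S'}(\Pi)/\alpha_S(P)$, for $\Pi\in\mathcal S_k$, sum to $1$. From now on use only those $\Pi$ with $p_\Pi>0$. Induction gives numbers $\xi_s(\Pi)\ge1$ for $s\in S'$. Set
$$\xi_k=\prod_\Pi p_\Pi^{-p_\Pi},\qquad\xi_s=\prod_\Pi\xi_s(\Pi)^{p_\Pi}\quad(s\in S').$$
All of these are at least $1$. For $T\subseteq S'$, Lemma 4 gives
$$\prod_{s\in T}\xi_s\le\prod_\Pi\alpha_T(\Pi)^{p_\Pi}\le\alpha_T(P).$$
The weighted arithmetic–geometric mean inequality and (3) give
$$\xi_k\prod_{s\in T}\xi_s\le\prod_\Pi\Bigl(\frac{\alpha_T(\Pi)}{p_\Pi}\Bigr)^{p_\Pi}\le\sum_\Pi\alpha_T(\Pi)\le\alpha_{T\cup\{k\}}(P).$$
For $T=S'$ equality holds throughout the last line. The covering inequality follows by multiplying the inequalities for $T_1,\dots,T_l$ and using $\xi_s\ge1$.

### Part 2

For each $S$ with $\alpha_S>0$, take the numbers $\xi_s$ from part 1. Let $\Gamma_S$ have the vertices $(s,q)$ of color $s$, for $s\in S$ and $1\le q\le\lceil\xi_s\rceil$. Its faces are all sets of vertices with distinct colors. Let $\Gamma=\bigcup_S\Gamma_S$.

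If $\alpha_T>0$, then $f_T(\Gamma)\ge f_T(\Gamma_T)\ge\alpha_T$. Since $\lceil\xi_s\rceil\le2\xi_s$, each of the at most $2^{n-1-|T|}$ sets $S\supseteq T$ contributes at most $2^{|T|}\alpha_T$ faces with color set $T$. Hence $f_T(\Gamma)\le2^{n-1}\alpha_T$.

### Part 3

Let $m=\max A$ and $A'=A\setminus\{m-1,m\}$. Then $A'$ has no sparse subset of size three. For each subsphere $\Pi$, define a colored graph $\Gamma(\Pi)$. Its vertices of color $i\in A'$ are the pairs $(i,s)$ with $1\le s\le\alpha_i(\Pi)$, and its edges are given by the sets $E_{ij}(\Pi)$.

By Lemmas 4 and 5, $\Gamma(\Pi)$ is a subcomplex of $\Gamma(P)$, and $f_T(\Gamma(\Pi))=\alpha_T(\Pi)$ for all $T\subseteq A'$. For each $k\in A\setminus A'$ and each $\Pi\in\mathcal S_k$, attach to $\Gamma(P)$ a cone over $\Gamma(\Pi)$ with a new apex of color $k$. By (3), the resulting complex has $f_S=\alpha_S(P)$ for all $S\subseteq A$.

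For $n\le7$ we may take $A=[n-1]$. ∎

## 5. Proof of Theorem C

### The obstruction

Suppose a colored complex has $f_1=f_5=2$, $f_{13}=f_{35}=3$ and $f_{135}=6$.

Since $f_{135}=f_{13}f_5$, every edge with colors $\{1,3\}$ forms a triangle with both vertices of color $5$. Likewise, every edge with colors $\{3,5\}$ forms a triangle with both vertices of color $1$. So a vertex of color $3$ with a neighbor of color $1$ has a neighbor of color $5$, and is therefore adjacent to both vertices of color $1$. Hence $f_{13}$ is even, a contradiction.

It remains to construct the sphere. It suffices to treat $n=6$: attaching two new top cells along the whole sphere multiplies $\Phi$ on the right by $\mathbf c$ and preserves every $\alpha_S$.

### Two operations

We use Reading's zipping and the inverse of its dual. Operations of this kind were used to construct 3-spheres in [MN2].

**Zipping.** A proper *zipper* is a triple $(x,y,z)$ of distinct elements, with $z\ne\hat1$, such that:

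* (i) $z$ covers exactly $x$ and $y$;
* (ii) every common upper bound of $x$ and $y$ is $\ge z$;
* (iii) $x$ and $y$ have the same elements strictly below them.

Zipping deletes $z$ and identifies $x$ with $y$. It does not change the relations among the other elements. Reading [R, Theorems 4.6 and 4.7] proved that if the order complex of $(\hat0,\hat1)$ is a PL sphere, then it remains one, and that the cd-index decreases by
$$\Phi_{[\hat0,x]}\,\mathbf d\,\Phi_{[z,\hat1]}.\tag{4}$$
A poset whose proper part is a PL sphere is the face poset of a regular CW sphere [R, §2].

**Cutting.** Let $\sigma$ be an $m$-cell of a PL regular CW sphere, with $2\le m\le4$. Let $\Sigma\subset\partial\sigma$ be a subcomplex that is an $(m-2)$-sphere. It divides $\partial\sigma$ into two PL balls; for $m=4$ this is Alexander's PL Schoenflies theorem. View $\sigma$ as a cone over $\partial\sigma$. The cone over $\Sigma$ is a new cell $\tau$ dividing $\sigma$ into two halves. We call this *cutting $\sigma$ along $\Sigma$ by $\tau$*.

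The result is again a PL regular CW sphere. The two halves and $\tau$ form a zipper in the dual poset, and zipping it undoes the cut. So a cut increases the cd-index by
$$\Phi_{[\hat0,\tau]}\,\mathbf d\,\Phi_{[\sigma,\hat1]}.\tag{5}$$

Let $\overline\Phi$ be the part of $\Phi$ consisting of the words with $S\subseteq\{1,3,5\}$. Cuts by edges, cuts by 3-cells and zips of two edges do not change $\overline\Phi$, because the displayed $\mathbf d$ in (4) or (5) then starts at an even position. Recall that a $q$-gon, $q\geq 2$, has cd-index $\mathbf c^2+(q-2)\mathbf d$.

### The starting sphere

Let $X_0$ have the following cells:

* the boundary of a tetrahedron with vertices $0,1,2,3$, whose edges and triangles we denote by their vertices;
* four 3-cells $\sigma_0,\dots,\sigma_3$, each bounded by this whole 2-sphere;
* six 4-cells $\rho_{ij}=\rho_{ji}$, bounded by $\sigma_i\cup\sigma_j$;
* four 5-cells, bounded by $\rho_{ij}\cup\rho_{ik}\cup\rho_{jk}$.

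This is a cell structure on the join of two tetrahedron boundaries, hence a PL 5-sphere. The proper part of its face poset is the ordinal sum of two copies of that of the tetrahedron. Therefore $\Phi_{X_0}=(\mathbf c^3+2\mathbf{cd}+2\mathbf{dc})^2$, and
$$\overline\Phi_{X_0}=(\mathbf c^2+2\mathbf d)\,\mathbf c^2\,(\mathbf c^2+2\mathbf d).$$

We will insert two triangles into each of $\sigma_1,\sigma_2,\sigma_3$, and then glue these six triangles in three pairs. From now on $\{i,j,k\}=\{1,2,3\}$.

### Step 1: six triangles

For each $i$, cut $\sigma_i$ by a quadrilateral along the 4-cycle with vertices $0,j,i,k$. Let $\sigma_i^-$ be the half containing the triangles $0ij$ and $0ik$, and let $\sigma_i^+$ be the other half. The interval $[\sigma_i,\hat1]$ is that of a triangle. So these three cuts add to $\overline\Phi$ the term
$$3(\mathbf c^2+2\mathbf d)\,\mathbf d\,(\mathbf c^2+\mathbf d).$$

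Next cut the quadrilateral in $\sigma_i$ by four new edges starting at $0$. In order, they are $y_{ij}$ ending at $j$, then $x_{ij}$ and $x_{ik}$ both ending at $i$, then $y_{ik}$ ending at $k$. The five pieces, listed by their edges, are
$$g_{ij}=(0j,\,y_{ij}),\quad t_{ij}=(y_{ij},\,ij,\,x_{ij}),\quad(x_{ij},\,x_{ik}),\quad t_{ik}=(x_{ik},\,ik,\,y_{ik}),\quad g_{ik}=(y_{ik},\,0k).$$
These cuts do not change $\overline\Phi$.

### Step 2: a cell between $t_{ij}$ and $t_{ji}$

For each of the three pairs $\{i,j\}$, make the following cuts inside $\rho_{ij}$.

**(a)** Cut $\rho_{ij}$ along $\partial\sigma_i^-$ by a 3-cell $s_{ij}$. This splits off a 4-cell bounded by $\sigma_i^-\cup s_{ij}$. Cut the other half along $\partial\sigma_j^-$ by a 3-cell $s_{ji}$, splitting off a 4-cell bounded by $\sigma_j^-\cup s_{ji}$. The remaining 4-cell $N$ is bounded by $s_{ij}\cup\sigma_i^+\cup\sigma_j^+\cup s_{ji}$.

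**(b)** Cut $s_{ij}$ along the circle $x_{ij}\cup0i$ by a bigon $h_{ij}$. Cut $s_{ji}$ along the circle $x_{ji}\cup0j$ by a bigon $h_{ji}$.

**(c)** The two discs $h_{ij}\cup t_{ij}\cup g_{ij}$ and $h_{ji}\cup t_{ji}\cup g_{ji}$ lie in $\partial N$. They have disjoint interiors and the common boundary $0i\cup ij\cup0j$. Their union is thus a 2-sphere. Cut $N$ along it by a 3-cell $\pi$.

**(d)** Cut $\pi$ along the circle $x_{ij}\cup y_{ji}$ by a bigon $z_{ij}$. This splits off a 3-cell bounded by $h_{ij}\cup g_{ji}\cup z_{ij}$. Cut the other half along $x_{ji}\cup y_{ij}$ by a bigon $z_{ji}$, splitting off a 3-cell bounded by $h_{ji}\cup g_{ij}\cup z_{ji}$. The remaining 3-cell $Q_{ij}$ is bounded by $t_{ij}\cup t_{ji}\cup z_{ij}\cup z_{ji}$.

Every 3-cell cut in this step has its interior in the interior of $\rho_{ij}$. It thus lies in exactly two 5-cells, and its upper interval is that of a bigon. The same holds for $Q_{ij}$. The twelve cuts by bigons therefore add $12\,\mathbf c^2\mathbf d\mathbf c^2$ to $\overline\Phi$.

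### Step 3: nine zips

For each pair $\{i,j\}$, zip, in this order,
$$(x_{ij},y_{ji},z_{ij}),\qquad(x_{ji},y_{ij},z_{ji}),\qquad(t_{ij},t_{ji},Q_{ij}).$$
We check that each triple is a zipper when its turn comes.

*Condition (ii), before any zip.* A closed cell containing the first two members of one of these triples meets the interiors of both original cells $\sigma_i$ and $\sigma_j$. So it is either a 5-cell containing $\rho_{ij}$, or a cell created inside $\rho_{ij}$ in Step 2. We go through these cells.

* The bigons $h_{ij},h_{ji}$, the halves of $s_{ij}$ and $s_{ji}$, and the two 4-cells split off in (a) each meet only one of these two interiors.
* The two halves of $N$, the two 5-cells, and $Q_{ij}$ itself contain all of $z_{ij}$, $z_{ji}$ and $Q_{ij}$.
* The bigon $z_{ij}$ and the 3-cell it splits off in (d) contain, among the three pairs, only $x_{ij},y_{ji}$. Both contain $z_{ij}$. The same holds with $i$ and $j$ exchanged.

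So (ii) holds initially for all nine triples.

*Condition (ii) persists.* The nine triples are disjoint, and a zip does not change relations among the other elements. A merged edge or triangle lies above no member of a triple still to be zipped. So no new common upper bounds appear.

*Conditions (i) and (iii).* For the first two triples these hold because $z_{ij}$ and $z_{ji}$ are bigons. After those two zips, $Q_{ij}$ covers only $t_{ij}$ and $t_{ji}$. These triangles then have the same boundary, formed by $ij$ and the two merged edges.

By Reading's theorems, the result is a PL regular CW 5-sphere $X$. By (4), each of the three zips of triangles subtracts $(\mathbf c^2+\mathbf d)\,\mathbf d\,\mathbf c^2$ from $\overline\Phi$. In total,
$$\begin{aligned}
\overline\Phi_X&=(\mathbf c^2+2\mathbf d)\mathbf c^2(\mathbf c^2+2\mathbf d)+3(\mathbf c^2+2\mathbf d)\mathbf d(\mathbf c^2+\mathbf d)+12\,\mathbf c^2\mathbf d\mathbf c^2-3(\mathbf c^2+\mathbf d)\mathbf d\mathbf c^2\\
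&=\mathbf c^6+2\,\mathbf d\mathbf c^4+12\,\mathbf c^2\mathbf d\mathbf c^2+2\,\mathbf c^4\mathbf d+3\,\mathbf d^2\mathbf c^2+4\,\mathbf d\mathbf c^2\mathbf d+3\,\mathbf c^2\mathbf d^2+6\,\mathbf d^3 .
\end{aligned}$$
Thus $\alpha_1=\alpha_5=2$, $\alpha_{13}=\alpha_{35}=3$ and $\alpha_{135}=6$. ∎

## 6. Remarks

The sphere $X$ has $f$-vector $(4,12,22,25,15,4)$. By Theorem B(3) it is not sweepable. So Theorem A applies to spheres for which Lee's recursion through subspheres is impossible.

The sphere $X$ also satisfies $\alpha_{135}^2=\alpha_{13}\alpha_{15}\alpha_{35}$, with $(\xi_1,\xi_3,\xi_5)=(2,\tfrac32,2)$. Its failure of the conjecture is a failure of integrality.

Two questions are not settled here: whether Theorem B(1) holds for all Gorenstein\* posets, and whether the Murai–Nevo conjecture holds for polytopes of dimension at least $8$.
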